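\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{Regular subgraphs of linear hypergraphs below the sunflower threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Sauer problem asks how many edges force an $r$-regular subgraph. For graphs, the answer is now known up to an absolute constant factor. For linear $k$-uniform hypergraphs, even the exponent is open in all cases but one. The best general upper bound, $n^{2-1/(k-1)+o(1)}$, comes from finding a sunflower among large matchings, and its exponent does not depend on $r$. We lower this exponent for all $k\geq 3$ and $r\geq 2$, proving that
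\[
n^{2-\frac{r-1}{(k-1)(r-1)-1}+o(1)}
\]
edges suffice. It follows that the true exponent is $2-\frac{1}{k-1}-\Theta_k(1/r)$.

In the case $k=3$ and $r=2$, Dellamonica et al.\ gave a lower bound of order $n\log n$, and Janzer, Sudakov and Tomon proved an upper bound of $n^{1+o(1)}$. We show that $O(n(\log n/\log\log n)^2)$ edges suffice, which settles this case up to a factor of $o(\log n)$.

Finally, we prove a polynomial form of a conjecture of Chakraborti, Janzer, Methuku and Montgomery: almost-regular linear $k$-uniform hypergraphs with average degree $d$ contain $r$-regular subgraphs for all $r\leq cd^{1/(k+1)}$, however many vertices they have.
\end{abstract}

\section{Introduction}

In 1975, Erd\H{o}s and Sauer \cite{Erd75} asked how dense an $n$-vertex graph can be if it has no $r$-regular subgraph. Pyber \cite{Pyb} proved that such a graph has $O_r(n\log n)$ edges, and Pyber, R\"odl and Szemer\'edi \cite{PRS} found examples with $\Omega(n\log\log n)$ edges for $r\geq 3$. Janzer and Sudakov \cite{JS} showed that the latter order is correct. Chakraborti, Janzer, Methuku and Montgomery \cite{CJMM} then determined the dependence on $r$: the answer is $\Theta(r^2n\log\log n)$ for $n\geq n_0(r)$. Their proof passes through regular subgraphs of hypergraphs, and they end their paper with a conjecture about linear hypergraphs, where much less is known.

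A \emph{$k$-graph} is a $k$-uniform hypergraph, and it is \emph{linear} if no two edges share two vertices. An \emph{$r$-regular subgraph} is a non-empty set of edges which covers each vertex either $0$ or $r$ times. Let $f_{k,r}(n)$ be the largest number of edges in an $n$-vertex linear $k$-graph with no $r$-regular subgraph.

Dellamonica, Haxell, {\L}uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete \cite{DHL} proved that
\[
\Omega(n\log n)\leq f_{3,2}(n)\leq O\big(n^{3/2}(\log n)^5\big),
\]
and conjectured that $f_{3,2}(n)=n^{1+o(1)}$. Janzer, Sudakov and Tomon \cite{JST} confirmed this conjecture, and also studied general $k$ and $r$. For fixed $k\geq 3$ and $r\geq 2$, the known bounds (see \cite{JST}) are
\begin{equation}\label{eq:known}
\Omega\Big(n^{2-\frac{r}{(k-1)(r-1)}}\Big)\leq f_{k,r}(n)\leq n^{2-\frac{1}{k-1}+o(1)}.
\end{equation}
The lower bound comes from a random construction. For the upper bound, one finds many matchings with the same vertex set, and then a sunflower with $r$ petals among them. The petals form an $r$-regular subgraph. This method, which appears in work of Kim \cite{Kim}, is also a key step in \cite{CJMM}.

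Stronger sunflower theorems do not improve this exponent. Once the number of edges is polynomially smaller than $n^{2-1/(k-1)}$, there can be fewer matchings than candidate vertex sets, and so the pigeonhole step fails. Our first result passes this threshold for every $k$ and $r$.

\begin{theorem}\label{thm:general}
For all integers $k\geq 3$ and $r\geq 2$,
\[
f_{k,r}(n)\leq n^{2-\frac{r-1}{(k-1)(r-1)-1}+o(1)}.
\]
\end{theorem}

The case $(k,r)=(3,2)$ is the main theorem of \cite{JST}. In all other cases, Theorem~\ref{thm:general} is to our knowledge the first improvement of the exponent in \eqref{eq:known}. For example, it lowers the exponent for cubic subgraphs of linear $3$-graphs from $3/2$ to $4/3$. It does not match the lower bound, which in this example is $5/4$, but it does show how the exponent varies with $r$. Indeed, for all $k\geq 3$, $r\geq 2$ and $n\geq n_0(k,r)$, we get
\[
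n^{2-\frac{1}{k-1}-\frac{3}{(k-1)r}}\leq f_{k,r}(n)\leq n^{2-\frac{1}{k-1}-\frac{1}{(k-1)^2r}}.
\]

In the original case of Dellamonica et al., a different argument brings us within a factor of $o(\log n)$ of their lower bound.

\begin{theorem}\label{thm:two}
There is a constant $C$ such that, for all $n\geq 3$, every $n$-vertex linear $3$-graph with at least $Cn(\log n/\log\log n)^2$ edges has a $2$-regular subgraph.
\end{theorem}

As far as we know, no bound of the form $n(\log n)^{O(1)}$ was available before. Theorem~\ref{thm:two} also improves the bound $O(n(\log n)^2)$ proved in \cite{DHL} for a weaker conclusion, namely a subgraph whose degrees are all even and at most $12$.

Janzer, Sudakov and Tomon used their result to show that $n^{2+o(1)}$ edges in a $3$-graph force an immersion of a closed surface. Their reduction replaces each triple by its three pairs, which gives a linear $3$-graph on $\binom n2$ vertices. Applying Theorem~\ref{thm:two} to it gives the following.

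\begin{corollary}
There is a constant $C$ such that, for all $n\geq 3$, every $n$-vertex $3$-graph with at least $Cn^2(\log n/\log\log n)^2$ edges has a non-empty set of edges which covers every pair of vertices either $0$ or $2$ times.
\end{corollary}

\subsection{Almost-regular hypergraphs}

The lower bound in \eqref{eq:known} uses a small set of vertices of very high degree. When the degrees are balanced, one expects the number of vertices to play no role. For graphs, this was proved in \cite{CJMM} with the help of an algebraic theorem of Alon, Friedland and Kalai \cite{AFK}. That step does not extend to hypergraphs, which led to the following conjecture.

\begin{conj}[Chakraborti--Janzer--Methuku--Montgomery \cite{CJMM}]\label{conj:CJMM}
Given $k\geq 2$ and $\lambda\geq 1$, there is $c>0$ such that the following holds. If a linear $k$-graph has average degree $d$ and maximum degree at most $\lambda d$, then it has an $r$-regular subgraph with $r\geq cd$.
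\end{conj}

The sunflower method, with the bound of \cite{BCW}, gives $r=\Omega(d/\log n)$ for $n$-vertex hypergraphs. This says nothing when $d$ is constant. We do not prove Conjecture~\ref{conj:CJMM}, but we obtain a polynomial bound that is independent of $n$.

\begin{theorem}\label{thm:almost}
Given $k\geq 2$ and $\lambda\geq 1$, there is $c>0$ such that the following holds. If a linear $k$-graph has average degree $d$ and maximum degree at most $\lambda d$, then it has an $r$-regular subgraph for every positive integer $r\leq cd^{1/(k+1)}$.
\end{theorem}

Two recent developments are closely related. Buci\'c, He and Lee \cite{BHL} proved the Erd\H{o}s--Szemer\'edi sunflower conjecture, and an exponential bound for the Erd\H{o}s--Rado sunflower problem has been announced in \cite{OAI}. By the counting argument above, any bound $C(r)^w$ for $w$-uniform families without an $r$-petal sunflower gives an $r$-regular subgraph here once $d\geq O_{k,\lambda}(C(r))$. We use neither result, and we have not compared the dependence on $r$ in \cite{OAI} with Theorem~\ref{thm:almost}.

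\subsection{Preliminaries and notation}

\textbf{Spread sets.} A random subset $R$ of a finite set is \emph{$q$-spread} if $\P(S\subset R)\leq q^{|S|}$ for every set $S$. We need the following form of the spread lemma, which originates in work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}.

\begin{lemma}[\cite{FKNP,BCW}]\label{lem:spread}
There is a constant $K$ such that the following holds for all $w\geq 2$. If $R$ is a $q$-spread random set with $1\leq |R|\leq w$, and $Kqr\log w\leq 1$, then the support of $R$ contains $r$ pairwise disjoint sets.
\end{lemma}

Indeed, by the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}, each part of a uniformly random partition into $2r$ parts contains a set from the support with probability at least $1/2$.

\medskip\noindent\textbf{High-degree vertices.} The proofs of Theorems~\ref{thm:general} and~\ref{thm:two} both start with the following reduction.

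\begin{lemma}\label{lem:top}
Let $\rho\geq 2$, and let $\G$ be a $k$-graph with maximum degree $\Delta\geq 1$. Then there are a number $D\leq\Delta$, a vertex set $A$ and a subgraph $\G'$ such that every edge of $\G'$ meets $A$ and
\[
e(\G')\geq \frac{e(\G)}{2+2\log_\rho\Delta},\qquad \Delta(\G')\leq D,\qquad |A|\leq \frac{2k\rho\, e(\G')}{D}.
\]
\end{lemma}

\begin{proof}
For $0\leq i\leq\log_\rho\Delta$, let $A_i$ be the set of vertices with degree in $[\rho^i,\rho^{i+1})$. Let $\G_i$ consist of the edges whose vertex of largest degree lies in $A_i$. As $\sum_i|A_i|\rho^i\leq k\,e(\G)$, the indices with $e(\G_i)<|A_i|\rho^i/2k$ account for at most half of the edges. Among the other indices, choose $i$ with $e(\G_i)$ largest, and take $\G'=\G_i$, $A=A_i$ and $D=\min(\rho^{i+1},\Delta)$.
\end{proof}

\noindent\textbf{Notation.} We write $|\G|$, $e(\G)$, $\delta(\G)$ and $\Delta(\G)$ for the order, size, minimum degree and maximum degree of $\G$. For a set $M$ of edges, $V(M)$ is the set of vertices it covers. Logarithms are binary unless a base is shown. Note that every $n$-vertex linear hypergraph has maximum degree at most $n$.

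\medskip\noindent\textbf{Organization of the paper.} Theorems~\ref{thm:general}, \ref{thm:two} and~\ref{thm:almost} are proved in Sections~\ref{sec:general}, \ref{sec:two} and~\ref{sec:almost}, which can be read independently. Section~\ref{sec:lower} recalls the construction behind \eqref{eq:known}, and Section~\ref{sec:conclusion} discusses what remains open.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We prove the following stronger statement, which takes the maximum degree into account.

\begin{theorem}\label{thm:degree}
Let $k\geq 3$, $r\geq 2$ and $\eps>0$, and put $a=k-2-\frac{1}{r-1}$. If $n$ is sufficiently large, then every $n$-vertex linear $k$-graph whose average degree $d>0$ and maximum degree $\Delta$ satisfy $d\geq n^{\eps}(\Delta/d)^{a}$ has an $r$-regular subgraph.
\end{theorem}

Since $\Delta\leq n$, the condition holds whenever $d\geq n^{1-1/(a+1)+\eps}$. As $a+1=\frac{(k-1)(r-1)-1}{r-1}$, Theorem~\ref{thm:general} follows.

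The idea is to replace matchings by forests in which all degrees are $1$ or $r$. If $r$ such forests have the same leaves and are otherwise disjoint, then their union is $r$-regular. Only the leaves have to be matched by pigeonholing, and this is where we gain. Pigeonholing the leaves of trees was used to find small dense subgraphs in \cite{JSTsmall}. The difficulty for exact regularity is that all the forests with a given leaf set might pass through one common vertex. We handle this by cutting the trees at such vertices and using induction, in the spirit of the argument of Faudree and Simonovits \cite{FS} for theta graphs.

\begin{defn}
An \emph{$r$-tree} is a $k$-graph whose vertex--edge incidence graph is a tree and whose degrees all lie in $\{1,r\}$. Its vertices of degree $1$ are \emph{leaves}, and the others are \emph{internal}.

A \emph{copy} of an $r$-tree $T$ in $\G$ is an injection $\xi:V(T)\to V(\G)$ which maps edges to edges. A \emph{$T$-forest} is a set of vertex-disjoint copies of $T$, and its \emph{leaf set} is the set of images of leaves.

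Given non-negative weights $\pi(\xi)$ on the copies of $T$, the \emph{load} of a vertex is the total weight of the copies containing it. We call $\pi$ a \emph{packing} of $T$ if all loads are at most $1$.
\end{defn}

Our first lemma turns a packing into a random forest with a fixed leaf set.

\begin{lemma}\label{lem:forest}
For each $r$-tree $T$ there is a constant $C$ such that the following holds. Let $\pi$ be a packing of $T$ with total weight $p>0$. For each leaf $x$ of $T$, let $U_x$ be a set containing $\xi(x)$ whenever $\pi(\xi)>0$, and suppose that
\[
\lambda\geq C\Big(1+\frac1p\Big)\prod_{x}\frac{|U_x|}{p}.
\]
Then there are a non-empty set $B$ and a random $T$-forest $F$ with leaf set $B$ such that, for all distinct copies $\xi_1,\dots,\xi_j$,
\begin{equation}\label{eq:forest}
\P(\xi_1,\dots,\xi_j\in F)\leq\prod_{i=1}^j\lambda\pi(\xi_i).
\end{equation}
\end{lemma}

\begin{proof}
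Give a forest $F$ the weight $\prod_{\xi\in F}\lambda\pi(\xi)$, and let $Z(B)$ be the total weight of the forests with leaf set $B$. Thus $Z(\emptyset)=1$.

Let $v=|T|$ and $q=\lceil p/2v\rceil$, so that $q\leq p+1$. Any $q-1$ copies cover at most $p/2$ vertices, so the copies disjoint from all of them have total $\pi$-weight at least $p/2$. Hence the forests with $q$ copies have total weight at least
\[
\frac{(\lambda p/2)^q}{q!}\geq\Big(\frac{\lambda}{2(1+1/p)}\Big)^q.
\]
Those of positive weight have at most $\prod_x\binom{|U_x|}{q}\leq\prod_x(2ev|U_x|/p)^q$ different leaf sets. Taking $C=4(2ev)^v$, we find that $Z(B)>1$ for some $B$.

Choose $B$ maximising $Z(B)$, so that $B\neq\emptyset$. Sample a forest $F$ with leaf set $B$, with probability proportional to its weight. Removing $\xi_1,\dots,\xi_j$ from a forest containing them leaves a forest with a fixed leaf set $B'$. The probability in \eqref{eq:forest} is therefore at most $\prod_i\lambda\pi(\xi_i)\cdot Z(B')/Z(B)$, and $Z(B')\leq Z(B)$.
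\end{proof}

The next lemma is the key step. It makes no assumption on how the internal vertices are distributed.

\begin{lemma}\label{lem:key}
For each $r$-tree $T$ and each $\eta>0$, there is $\gamma>0$ such that the following holds for sufficiently large $n$. Let $\G$ be an $n$-vertex $k$-graph, and let $\pi$ be a packing of $T$ in $\G$ with total weight $p>0$. Suppose that every copy has weight at most $n^{-\eta}$, and that the leaves of all copies of positive weight lie in a set $U$ with $|U|\leq pn^{\gamma}$. Then $\G$ has an $r$-regular subgraph.
\end{lemma}

\begin{proof}
We use induction on $e(T)$. Let $v=|T|$ and $\eta'=\eta/2r$. Choose $0<\beta\leq\eta/4$ such that the lemma holds, with $\eta'$ and $2\beta$ in place of $\eta$ and $\gamma$, for every $r$-tree with fewer edges than $T$. Set $\gamma=\beta/(2v+4)$.

Call a vertex of $\G$ \emph{heavy} if its load exceeds $n^{-\beta}$. The loads sum to $vp$, so there are at most $vpn^{\beta}$ heavy vertices.

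\medskip\noindent\textbf{Case 1.} The copies with no heavy internal vertex have total weight at least $p/2$. (This always holds if $T$ is a single edge.)

Restrict $\pi$ to these copies. Since $1\leq|U|\leq pn^\gamma$, we have $1/p\leq n^{\gamma}$. We may therefore apply Lemma~\ref{lem:forest} with $U_x=U$ and $\lambda=n^{(v+2)\gamma}=n^{\beta/2}$, and obtain $B$ and $F$.

Define the \emph{interior} of a copy to be its set of internal vertices. If $T$ is a single edge, let the interior instead be the one-element set consisting of the image edge. In both cases, the copies with a given element in their interior have total weight at most $n^{-\beta}$; for a single edge we use $k!\,n^{-\eta}\leq n^{-\beta}$. Let $R$ be the union of the interiors of the copies in $F$.

We claim that $R$ is $n^{-\beta/2v}$-spread. Fix a non-empty ordered set $S$, and let $j=\lceil|S|/v\rceil$. If $S\subset R$, then $F$ contains distinct copies $\xi_1,\dots,\xi_j$ such that the interior of each $\xi_i$ contains the first element of $S$ outside the interiors of $\xi_1,\dots,\xi_{i-1}$. Summing \eqref{eq:forest} over all such sequences gives
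\[
\P(S\subset R)\leq(\lambda n^{-\beta})^j\leq n^{-\beta|S|/2v},
\]
as claimed.

As $1\leq|R|\leq n$, Lemma~\ref{lem:spread} gives $r$ forests with leaf set $B$ and pairwise disjoint interiors. These forests are edge-disjoint. This is immediate if $T$ is a single edge. Otherwise, every edge of a forest has a vertex outside $B$, and such a vertex is internal in every forest which contains it. In the union of the forests, each vertex of $B$ receives one edge from each forest, and every other covered vertex receives $r$ edges from a single forest. The union is therefore $r$-regular.

\medskip\noindent\textbf{Case 2.} The copies with a heavy internal vertex have total weight more than $p/2$.

Choose an internal vertex $x$ of $T$ such that the copies with $\xi(x)$ heavy have total weight at least $p/2v$, and restrict $\pi$ to them. Splitting $T$ at $x$ gives $r$-trees $T_1,\dots,T_r$, each with $x$ as a leaf. For a copy $\zeta$ of $T_i$, let $\pi_i(\zeta)$ be the total weight of the copies of $T$ which extend $\zeta$. Each $\pi_i$ is a packing.

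Call $\zeta$ \emph{large} if $\pi_i(\zeta)>n^{-\eta'}$. At most $n^{\eta'}$ large copies of $T_i$ send $x$ to any given vertex. A copy of $T$ is determined by its $r$ restrictions. Hence the copies of $T$ whose restrictions are all large have total weight at most
\[
vpn^{\beta}\cdot n^{r\eta'}\cdot n^{-\eta}\leq vpn^{-\eta/4}\leq p/4v.
\]
It follows that, for some $i$, the copies of $T_i$ which are not large have total $\pi_i$-weight $p'\geq p/4vr$. Each of their leaves is heavy or lies in $U$, and there are at most $vpn^\beta+pn^\gamma\leq p'n^{2\beta}$ such vertices. The induction hypothesis for $T_i$ now gives an $r$-regular subgraph.
\end{proof}

It remains to find a packing to which Lemma~\ref{lem:key} applies.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We build an $r$-tree $T$ with parts $X_1,\dots,X_k$, each edge having one vertex in each part. Start with one edge. Repeatedly choose a leaf outside $X_1$, and attach $r-1$ edges to it whose other vertices are new. Stop when $T$ has $j\geq 3/\eps$ edges. There are then $(j-1)/(r-1)$ internal vertices, so the number of leaves outside $X_1$ is
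\[
\ell=(k-1)j-\frac{r(j-1)}{r-1}=aj+\frac{r}{r-1}.
\]
In particular, $0\leq \ell-1\leq aj+1$. All implicit constants below may depend on $T$.

Let $\G$ satisfy the hypothesis, and note that $d\geq n^\eps$. Apply Lemma~\ref{lem:top} with $\rho=2$ to get $D$, $A$ and $\G'$. A random partition gives a $k$-partite subgraph of $\G'$ with at least $k^{-k}e(\G')$ edges whose first part is contained in $A$. Repeatedly delete vertices of degree less than $k^{-k}e(\G')/2n$. We obtain a $k$-partite $k$-graph $\cH$ with parts $V_1,\dots,V_k$ and $m$ edges, where
\[
m\geq dn^{1-o(1)},\qquad \delta(\cH)\geq dn^{-o(1)},\qquad \Delta(\cH)\leq D\leq\Delta,\qquad |V_1|=O(m/D).
\]

Define a random homomorphism $\xi:T\to\cH$ with $\xi(X_i)\subset V_i$ by following the construction of $T$. Map the first edge to a uniformly random edge. Map each edge attached at $x$ to an independent uniformly random edge containing $\xi(x)$. By induction, each edge of $T$ is mapped to a uniformly random edge of $\cH$, so a given vertex is in the image with probability at most $jD/m$. Each outcome has probability at most $m^{-1}\delta(\cH)^{1-j}$. By linearity, an edge attached at $x$ hits an earlier vertex other than $\xi(x)$ with probability at most $|T|/\delta(\cH)=o(1)$. Thus $\xi$ is injective with probability at least $1/2$.

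Give each injective outcome a weight equal to $m/jD$ times its probability. This defines a packing $\pi$ with total weight $p\geq m/2jD$, and
\[
p\geq 1,\qquad |V_1|=O(p),\qquad \frac np\leq n^{o(1)}\frac{\Delta}{d},\qquad \max_\xi\pi(\xi)\leq\frac{2p}{m}\,\delta(\cH)^{1-j}.
\]
Apply Lemma~\ref{lem:forest} with $U_x=V_1$ for the leaves in $X_1$ and $U_x=V(\G)$ for the other leaves. We may take $\lambda=O((n/p)^\ell)$. The resulting forest $F$, with leaf set $B$, contains each copy with probability at most
\[
O\Big(\Big(\frac np\Big)^{\ell-1}\frac nm\,\delta(\cH)^{1-j}\Big)\leq n^{o(1)}\Big(\frac\Delta d\Big)^{aj+1}d^{-j}\leq n^{1-\eps j+o(1)}\leq n^{-1}.
\]
The copies in $F$ are vertex-disjoint, so $\pi'(\xi)=\P(\xi\in F)$ is a packing. Its total weight $p'$ is the number of copies in $F$, which is at least $|B|/|T|$. Lemma~\ref{lem:key}, applied to $\pi'$ with $\eta=1$ and $U=B$, completes the proof.
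\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

As in \cite{DHL,JST}, we view a tripartite linear $3$-graph as a properly edge-coloured bipartite graph. We seek a non-empty set of edges which uses each vertex and each colour $0$ or $2$ times. Two rainbow systems of paths with the same endpoints and the same colours almost provide this, but their symmetric difference may have vertices of degree $4$. We rule these out in advance by using only paths which alternate with respect to one fixed matching. No sunflower or spread lemma is then needed.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By increasing $C$, we may assume that $n$ is large. Put $L=\log n/\log\log n$, $\rho=(\log n)^{1/8}$ and $\ell=\lceil 8L\rceil$. Apply Lemma~\ref{lem:top} to get $D\leq n$, $A$ and $\G'$, and write $m=e(\G')$ and $d=m/n$. Then $|A|\leq 6\rho m/D$ and, if $C$ is large,
\[
d\geq CL/18\geq 1600\ell.
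\]
Throughout, $\deg u$ denotes the degree of $u$ in $\G'$.

Label the vertices of each edge of $\G'$ as $x,y,z$ so that $z\in A$ and $\deg x\leq\deg y$. By a random partition, there are disjoint sets $X,Y,Z$ such that at least $m/27$ edges have $x\in X$, $y\in Y$ and $z\in Z$. For each of these, put an edge $xy$ with colour $z$ into a graph $G$. By linearity, $G$ is simple and properly coloured. Each vertex and each colour is used by at most $D$ edges.

Let $p=\lfloor m/400\ell D\rfloor$. As $m/D\geq d$, we have $p\geq 1$, and so $p\geq m/800\ell D$. A \emph{system} is a sequence of $p$ vertex-disjoint paths in $G$ of the form
\[
x_0y_1x_1y_2\dots y_\ell x_\ell\qquad(x_i\in X,\ y_i\in Y),
\]
in which all $2\ell p$ edges have different colours. The edges $y_ix_i$ are called \emph{special}, and they form a matching. The \emph{weight} of a system is $\prod_y(4\deg y)^{-1}$, taken over its vertices in $Y$.

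\medskip\noindent\emph{Claim 1.} The systems have total weight at least $(10^{-6}d)^{\ell p}$.

\medskip\noindent\emph{Proof of Claim 1.} Choose the paths one at a time. Before choosing a path, delete the vertices and colours of the earlier ones. This removes at most $5\ell pD\leq m/80$ edges. Then repeatedly delete any vertex $u$ whose current degree is below $(d+\deg u)/200$. This removes at most $(dn+3m)/200=m/50$ edges. Since $1/27>1/80+1/50$, a non-empty graph remains.

Start the new path at any vertex of $X$ in this graph. When the path has reached $u$, its own vertices and colours forbid at most $4\ell\leq d/400$ edges at $u$, so there are at least $(d+\deg u)/400$ ways to continue. We thus have at least $d/400$ choices for each $y_i$, followed by at least $(\deg y_i)/400$ choices for $x_i$. Each such pair of steps multiplies the total weight by at least $d/640000$. \hfill$\boxdot$

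\medskip\noindent\emph{Claim 2.} There is a random matching $M$ in $G$ such that, for every matching $N$ in $G$,
\[
\P(N\subset M)\geq\prod_{xy\in N}\frac{1}{4\deg y}.
\]

\noindent\emph{Proof of Claim 2.} Independently, each $y\in Y$ picks at most one of its edges, each with probability $1/(2\deg y)$. Let $M$ consist of the picked edges which meet no other picked edge. Given $N$, let $s_y\leq 1/2$ be the probability that $y$ picks an edge to $V(N)\cap X$. Since $\deg x\leq\deg y$ for every edge $xy$, we have
\[
\sum_{y}s_y=\sum_{x\in V(N)\cap X}\ \sum_{y\in N_G(x)}\frac{1}{2\deg y}\leq\frac{|N|}{2}.
\]
As $1-s\geq 4^{-s}$ on $[0,1/2]$, it follows that
\[
\P(N\subset M)=\prod_{xy\in N}\frac1{2\deg y}\prod_{y\in Y\setminus V(N)}(1-s_y)\geq 2^{-|N|}\prod_{xy\in N}\frac1{2\deg y},
\]
as required. \hfill$\boxdot$

\medskip
By the two claims, some matching $M$ contains all the special edges of at least $(10^{-6}d)^{\ell p}$ systems. At most $2^pp!\leq n^p$ systems have the same edge set. There are at most $n^{2p}$ possible sets of endpoints, and at most $\binom{|A|}{2\ell p}\leq(10^4\rho)^{2\ell p}$ possible sets of colours. Since
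\[
\Big(\frac{10^{-14}d}{\rho^2}\Big)^{\ell}\geq(\log n)^{\ell/2}\geq n^4>n^3,
\]
two of these systems have different edge sets $P$ and $P'$, but the same endpoints and the same colours.

Consider the non-empty set $P\triangle P'$. It uses each colour $0$ or $2$ times. All its degrees are even, as $P$ and $P'$ have the same vertices of odd degree. Finally, each vertex lies in at most one edge of each of $M$, $P\setminus M$ and $P'\setminus M$, so all degrees are at most $3$. They are therefore $0$ or $2$, and the corresponding triples form a $2$-regular subgraph.
\end{proof}

\section{Regular subgraphs in almost-regular hypergraphs}\label{sec:almost}

To prove Theorem~\ref{thm:almost}, we colour the edges with $r$ colours and fix a random matching $S$. We look for a non-empty $J\subset S$ such that $V(J)$ has a perfect matching in every colour. For each colour, a dimension count gives a polynomial of low degree which is non-zero at $J=\emptyset$ and is supported on the sets $J$ that work for this colour. A Chevalley--Warning argument, as in \cite{AFK}, then finds a second point at which all these polynomials are non-zero. The dimension count relies on $S$ being hidden among the matchings of each colour. This planting idea comes from proofs of the spread lemma \cite{ALWZ,FKNP}.

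\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $c$ be small in terms of $k$ and $\lambda$. We may assume that $r\geq 2$. Let the hypergraph have $n\geq d$ vertices and $m=dn/k$ edges, and set
\[
h=\Big\lfloor\frac{n}{16k^2\lambda r}\Big\rfloor,\qquad t=rh.
\]
Since $n\geq(r/c)^{k+1}$, we have $h\geq 2r$ and $h\geq n/(32k^2\lambda r)$. Any set of at most $kt$ vertices meets at most $m/16$ edges. In particular, there are matchings with $t$ edges, which we call $t$-matchings.

Colour each edge independently with a uniformly random colour from $\{1,\dots,r\}$, and let $E_i$ be the $i$th colour class. Independently, let $S$ be a uniformly random $t$-matching, and put $Z_i=E_i\cup S$.

Given a set $Z$ of edges, we associate a real vector $\phi(M)$ with each $t$-matching $M\subset Z$. Its coordinates are indexed by the pairs $(U,W)$, where $U\subset Z$ is a $(t-h)$-matching and $W$ is a set of $kh$ vertices. The $(U,W)$ coordinate is $1$ if $U\subset M$ and $V(M\setminus U)=W$, and is $0$ otherwise. Call $M$ \emph{isolated in $Z$} if $\phi(M)$ is not in the span of the vectors of the other $t$-matchings in $Z$.

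\medskip\noindent\emph{Claim.} For each $i$, the probability that $S$ is isolated in $Z_i$ is at most $1/2r$.

\medskip\noindent\emph{Proof of Claim.} Call $Z$ \emph{rich} if every set of at most $kt$ vertices is disjoint from at least $m/4r$ edges of $Z$. By Chernoff's bound and a union bound, $E_i$ fails to be rich with probability at most $2^ne^{-m/9r}\leq 1/4r$. If $E_i$ is rich, then so is $Z_i$.

Let $Z$ be rich, and let $N_j$ be the number of $j$-matchings in $Z$. Extending $(t-h)$-matchings one edge at a time shows that $N_t\,t^h\geq N_{t-h}(m/4r)^h$. The number of coordinates is therefore
\[
N_{t-h}\binom{n}{kh}\leq N_t\Big(\frac{4rt}{m}\Big)^h\Big(\frac{en}{kh}\Big)^{kh}\leq N_t\Big(\frac{(100k\lambda)^kr^{k+1}}{d}\Big)^h\leq 2^{-h}N_t.
\]
The vectors of the isolated matchings are linearly independent, so at most a $2^{-h}\leq 1/4r$ proportion of the $t$-matchings in $Z$ are isolated.

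Finally, for each $t$-matching $M\subset Z$, we have
\[
\P(Z_i=Z\mid S=M)=r^{t-|Z|}(1-1/r)^{m-|Z|},
\]
which does not depend on $M$. Hence, given $Z_i$, the matching $S$ is uniformly distributed among the $t$-matchings in $Z_i$. The claim follows. \hfill$\boxdot$

\medskip
Fix an outcome in which $S$ is isolated in none of the $Z_i$. For each $i$, there is a real function $f_i$ on the $t$-matchings in $Z_i$ with $f_i(S)=1$ and $\sum_Mf_i(M)\phi(M)=0$. Let $\mathcal M_i$ be the set of these matchings which have vertex set $V(S)$. The coordinate $(U,V(S)\setminus V(U))$ shows that
\begin{equation}\label{eq:vanish}
\sum_{M\in\mathcal M_i:\ U\subset M}f_i(M)=0
\end{equation}
for every set $U$ of $t-h$ edges. (If $U$ does not give a valid coordinate, then the sum is empty.) In fact, \eqref{eq:vanish} holds whenever $|U|\leq t-h$. To see this, sum it over the supersets of $U$ of size $t-h$, which counts each $M\supset U$ exactly $\binom{t-|U|}{h}$ times.

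For $I,J\subset S$, define
\[
g_i(J)=\sum_{M\in\mathcal M_i:\ S\setminus M=J}f_i(M)\qquad\text{and}\qquad G_i(I)=\sum_{J\subset I}g_i(J).
\]
Then $g_i(\emptyset)=1$. By \eqref{eq:vanish} with $U=S\setminus I$, we have $G_i(I)=0$ whenever $|I|\geq h$. M\"obius inversion gives
\[
P_i(J):=(-1)^{|J|}g_i(J)=\sum_{I\subset J,\ |I|<h}(-1)^{|I|}G_i(I).
\]
Thus $\prod_iP_i(J)$ is a linear combination of indicator functions $\mathbf 1[I\subset J]$ with $|I|<rh=|S|$. For each such $I$, we have $\sum_{J\subset S}(-1)^{|J|}\mathbf 1[I\subset J]=0$, and so
\[
\sum_{J\subset S}(-1)^{|J|}\prod_{i=1}^rP_i(J)=0.
\]
The term $J=\emptyset$ equals $1$. Hence some non-empty $J$ has $g_i(J)\neq 0$ for all $i$. For each $i$, choose $M_i\in\mathcal M_i$ with $S\setminus M_i=J$. Then $M_i\setminus S\subset E_i$ is a perfect matching of $V(J)$. These $r$ matchings have different colours, so their union is $r$-regular.
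\end{proof}

\section{Hypergraphs without regular subgraphs}\label{sec:lower}

For completeness, we verify the lower bound in \eqref{eq:known}, which is not new. Let $\sigma=1-\frac{r}{(k-1)(r-1)}$. If $(k,r)=(3,2)$, then $\sigma=0$ and a matching suffices, so assume that $\sigma>0$. Let $c>0$ be small and $n$ large, and fix a set $A$ of $s=\lceil cn^\sigma\rceil$ vertices. Choose each $k$-set with exactly one vertex in $A$ independently with probability $p=cn^{2-k}$. Implicit constants below depend only on $k$ and $r$.

With high probability there are $\Omega(csn)$ edges, while the expected number of pairs of edges sharing at least two vertices is $O(c^2sn)$. An $r$-regular subgraph with $t\leq s$ vertices in $A$ has $rt$ edges and $(k-1)t$ other vertices. The expected number of such subgraphs is at most
\[
\binom st\binom{n}{(k-1)t}\binom{t(kt)^{k-1}}{rt}p^{rt}\leq\Big(O\big(sn^{k-1}t^{(k-1)r-k}p^r\big)\Big)^t\leq\Big(O\big(n^{k-1}s^{(k-1)(r-1)}p^r\big)\Big)^t\leq (O(c))^t.
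\]
By Markov's inequality, some outcome has no $r$-regular subgraph and has at least twice as many edges as offending pairs, with $\Omega(csn)$ edges in total. Deleting one edge from each offending pair leaves the required linear $k$-graph.

\section{Concluding remarks}\label{sec:conclusion}

We have shown that
\[
\Omega\Big(n^{2-\frac{r}{(k-1)(r-1)}}\Big)\leq f_{k,r}(n)\leq n^{2-\frac{r-1}{(k-1)(r-1)-1}+o(1)}.
\]
The exponents agree only when $(k,r)=(3,2)$, and we expect the lower one to be correct. Lemma~\ref{lem:key} depends on working with trees, since cutting a tree at a heavy vertex leaves smaller structures of the same kind. Reaching the lower bound seems to require large structures with many cycles, for which we have no such operation. A similar difficulty arises in finding small regular subgraphs of graphs, a problem discussed by Hunter, Janzer, Janzer and Sudakov \cite{HJJS}.

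For $2$-regular subgraphs of linear $3$-graphs, we believe that the construction of Dellamonica et al.\ has the right order of magnitude.

\begin{conj}
We have $f_{3,2}(n)=\Theta(n\log n)$.
\end{conj}

Our proof loses one factor of $\log n/\log\log n$ in selecting a degree class and another within that class. The second loss cannot be avoided. To see this, take a $d$-regular bipartite graph with girth greater than $2d$ and $d^{O(d)}$ vertices, and colour its edges properly with $d$ colours. A $2$-regular subgraph of the resulting $3$-graph would give a cycle of length at most $2d$. A proof of the conjecture must therefore use several degree classes together.

Finally, we leave Conjecture~\ref{conj:CJMM} open. The proof of Theorem~\ref{thm:almost} gives $r$ edge-disjoint perfect matchings of one vertex set, and it is natural to ask whether this stronger conclusion holds with $r$ linear in $d$.

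\end{document}
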